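\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defff}{Definition}

\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}

\newcommand{\R}{{\mathbb R}}
\newcommand{\heading}[1]{\vspace{1cm}\textbf{\large #1}\par\nopagebreak\vspace{.5cm}}

\begin{document}

\title[Bridge Number of Conway Products]{A Short Proof of the Bridge Number Bound for Conway Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bridge number of a connected sum is given by Schubert's formula
$$\beta(K_1\# K_2)=\beta(K_1)+\beta(K_2)-1.$$
For a generalized Conway product with distinguished factor $K_1$, Blair gave the lower bound $\beta(K_1\ast_c K_2)\geq\beta(K_1)-1$. In this paper we give a short proof of this bound, with no assumption of incompressibility or thin position. Two moves flatten the Conway sphere to a level sphere, and trefoils tied into the link beforehand ensure that the moves are always available. Pretzel links show that the bound is tight.
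\end{abstract}

\maketitle

\heading{Introduction}

Schubert \cite{Sb} showed that bridge number satisfies
\begin{equation}\label{schubert}
\beta(L_1\# L_2)=\beta(L_1)+\beta(L_2)-1,
\end{equation}
and Schultens \cite{Sl} gave a Morse-theoretic proof. We consider the corresponding question for links joined along a sphere with four punctures.

Write $S^3=(S^2\times\R)\cup\{\pm\infty\}$ and let $h$ be the projection to $\R$. Links miss $\pm\infty$ and are in Morse position with respect to $h$.

\begin{defff}
For a link or tangle $X$, let $c(X)$ be the number of critical points of $h|_X$. The bridge number $\beta(L)$ of a link is the least number of maxima in any position of $L$. Thus $c(L)\geq 2\beta(L)$.
\end{defff}

\begin{defff}
Let $C$ be a Conway sphere for a link $K$, that is, a sphere crossing $K$ transversely at four points, called punctures. Let $B_1,B_2$ be the balls bounded by $C$ and put $T_i=K\cap B_i$. If each $K_i$ is a link obtained by gluing a trivial two-string tangle to $(B_i,T_i)$, then $K$ is a \textbf{generalized Conway product} $K_1\ast_c K_2$.
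\end{defff}

Scharlemann and Tomova \cite{ST} constructed products for which $\beta(K)\leq\beta(K_1)+\beta(K_2)-1$. Blair's lower bound \cite{B1} involves only one factor, which is selected by the saddles of $h|_C$. The level curve through a saddle is a wedge of two circles $s_1,s_2$. The saddle is \textbf{c-essential} if each $s_i$ splits the punctures two and two. In a nearby level sphere, the circles of $C$ parallel to $s_1$ and $s_2$ cobound an annulus. The saddle is \textbf{nested with respect to $B_1$} if this annulus lies in $B_2$ near its boundary.

\begin{defff}\label{dist}
The factor $K_1$ is \textbf{distinguished} if $(K,C)$ has a position in which $K$ has $\beta(K)$ maxima and every saddle of $C$ is c-essential and nested with respect to $B_1$.
\end{defff}

Blair also asks that the number of saddles be minimal. We will not need this.

\begin{thmA}\textbf{(Main Theorem)}
For every generalized Conway product, the inequality
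$$\beta(K_1\ast_c K_2)\geq\beta(K_i)-1$$
holds for at least one $i$, and it holds whenever $K_i$ is distinguished. There are products of arbitrarily high bridge number in which $K_1$ is distinguished and $\beta(K_1\ast_c K_2)=\beta(K_1)-1$.
\end{thmA}

This is the main theorem of the preprint \cite{B1}. The argument there minimizes the number of saddles, classifies those that remain, and treats the possible arrangements of the punctures case by case. One step slides a puncture along $K$ past a maximum, and the possibility that $K$ meets $C$ again before that maximum is not discussed. The journal version \cite{B2} gives a structure theorem for c-incompressible Conway spheres and proves the inequality under additional hypotheses. The chief one is that bridge position and thin position coincide for $K$; see the account in \cite{B3}.

Our two moves come from this earlier work. Lemma \ref{collapse} combines the vertical isotopies in Lemmas 2 and 3 of \cite{Sl}. Lemma \ref{turn} is Schultens' Pop Over Lemma together with the transfer of a maximum used in \cite{Sl} and \cite{B1}. The final closing up by a rational tangle is as in \cite{B1}. We add two devices. First, we make $C$ horizontal at its punctures as well as at its critical points, so that both are handled by the same moves. Second, we tie many trefoils into $K$, so that there is always a maximum to slide past. Formula (\ref{schubert}) accounts for the trefoils at the end. It is the only outside result in the proof of Theorem A, and a closing remark derives it from the same two moves.

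We do not show that a position as in Definition \ref{dist} always exists. This is unnecessary, since Proposition \ref{main} selects a suitable factor from any position with $\beta(K)$ maxima.

\heading{Conway Spheres}

Surfaces are piecewise smooth. All isotopies are isotopies of the pair $(K,C)$, so the tangles $(B_i,T_i)$ never change type. Nothing in this section requires the number of punctures to be four.

\begin{defff}
A \textbf{terrace} is a compact connected subsurface of a level sphere. A \textbf{wall} is an annulus with level boundary circles on which $h$ has no critical points. The pair $(K,C)$ is \textbf{terraced} if $C$ consists of finitely many disjoint terraces joined by walls, and each puncture is interior to a terrace and is not a critical point of $K$.
\end{defff}

Any generic position becomes terraced, with $K$ fixed, when we flatten a thin neighborhood of each level curve of $C$ that contains a critical point or a puncture. An extremum gives a disk and a saddle gives a pair of pants. A puncture gives a narrow annulus, a step cut in the direction that makes $K$ cross it once.

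Each terrace has an \textbf{upper ball}, the ball $B_i$ immediately above it. A wall is \textbf{straight} if its two terraces have the same upper ball, and \textbf{folded} otherwise. For a folded wall, one ball lies both above the higher terrace and below the lower one. This is the \textbf{outer} ball of the wall, and the other is the \textbf{inner} ball. In cross-section, a straight wall and its terraces form a stair step, while a folded wall and its terraces form a bracket $\sqsubset$ enclosing the inner ball.

A \textbf{lid} is a terrace that is an unpunctured disk. Let $\Gamma$ be the graph whose vertices are the terraces other than lids and whose edges are the walls joining two such terraces. Since $C$ is a sphere, $\Gamma$ is a tree.

\begin{lemma}\label{collapse}
A straight wall and its two terraces can be replaced by a single terrace with the same upper ball. The other terraces keep their upper balls, the other walls keep their directions, and every strand of $K$ keeps its critical points.
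\end{lemma}

Proof: After a level-preserving isotopy and a rescaling of heights, the wall is $a\times[0,1]$, where the circle $a$ divides $S^2$ into disks $E$ and $E'$. Say the lower terrace lies in $E\times\{0\}$. As the wall is straight, the higher terrace lies in $E'\times\{1\}$. Choose a thin annulus $R$ about $a$ and a small $\epsilon>0$ so that the solid torus $V=R\times[-\epsilon,1+\epsilon]$ misses $K$ and meets $C$ only in the wall and collars of its boundary in the two terraces.

Let $\phi$ be an increasing diffeomorphism of $\R$, supported in $[-\epsilon,1+\epsilon]$, with $\phi(1)=0$. Apply $\phi$ to the heights over $E'-R$, leave the heights over $E-R$ alone, and interpolate over $R$. Outside $V$ this preserves terraces, walls and critical points. Inside $V$, the sphere $C$ is now the product of $a$ with an arc in a rectangle, and both ends of the arc are at height $0$. Make this arc horizontal. $\square$

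\begin{lemma}\label{turn}
Let $F$ be a disk terrace with $j\leq 2$ punctures whose wall is folded. If $j>0$, assume that some arc of the outer tangle ending on $F$ has a critical point. Then the wall can be made straight by changing the upper ball of $F$. The numbers of critical points in the outer and inner tangles change by
$$(0,0),\qquad(-1,+1),\qquad(0,+2)\qquad\text{for }j=0,1,2$$
respectively, and no arc loses more than one. The only other effects are that some lids change their upper balls and some terraces gain lids. The terrace at the other end of the wall gains none.
\end{lemma}

Proof: By symmetry, suppose the wall descends from $F$, so that the outer ball lies above $F$. We choose an ascending arc $\lambda$ from $F$ to $+\infty$, disjoint from $K$. If $j>0$, the given arc rises from a puncture $x\in F$ to a first maximum $r$ without meeting $C$. In this case let $\lambda$ begin by running closely parallel to it, up to the height of $r$. Continue $\lambda$ upward, avoiding the walls. On arriving just beneath a terrace that has an ascending wall, move sideways past the foot of that wall and go up alongside it. Thus $\lambda$ crosses only terraces with no ascending wall.

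Remove a small disk from $C$ at the highest crossing. Run a thin tube from the hole up along $\lambda$ to a level above the rest of $K\cup C$, and close it with the disk \emph{outside} the tube in that level sphere. This is an isotopy of $C$ in the complement of $K$, across the ball formed by the solid tube and everything above that level. It removes the crossing and attaches a new lid to the crossed terrace. If that terrace was itself a lid, tilt what remains of it, so that it joins the old wall and the tube into one wall.

Repeat for the other crossings from the top down, using thinner and taller tubes. Finally, do the same at the foot of $\lambda$, and tilt what remains of $F$ into the wall. The disk closing the last tube is the new $F$, and it has the opposite upper ball. This completes the case $j=0$.

If $j>0$, the punctures of $F$ now lie on the wall. Slide them up the wall along disjoint ascending paths and just over the rim onto the new $F$, dragging $K$ along in a thin collar of $C$. Each inner strand now climbs the inside of the tube and turns down over the rim, gaining one maximum. Each outer strand descends the outside of the tube to its old starting point and turns up, gaining one minimum. Take the path of $x$ on the side of the tube facing the old arc from $x$ to $r$. The new descending strand and this arc then bound a thin strip that is otherwise disjoint from $K\cup C$. Sliding across the strip cancels the new minimum with $r$. The net changes are $j-2$ outside and $j$ inside. $\square$

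\begin{lemma}\label{reduce}
All lids attached to any one vertex of $\Gamma$ can be removed. Moreover, each of the following \textbf{reductions} can be carried out, and each removes one vertex.
\begin{enumerate}
\item[(i)] Contract a straight edge.
\item[(ii)] At an unpunctured vertex of valence two, with one ascending and one descending edge, both folded, replace the vertex and its edges by one straight edge.
\item[(iii)] Absorb into its neighbor a leaf with $j\leq2$ punctures and a folded edge. If $j>0$, some arc of the outer tangle ending on the leaf is required to have a critical point.
\end{enumerate}
The remaining edges stay straight, or stay folded with the same outer ball. Critical points of $K$ change only in \textup{(iii)}, as described in Lemma \ref{turn}.
\end{lemma}

Proof: To remove a lid from a vertex $F$, make its wall straight by Lemma \ref{turn} if necessary, and apply Lemma \ref{collapse}. This creates no lid on $F$, so we may repeat until none is left. Lids created elsewhere do not affect $\Gamma$.

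Reduction (i) is Lemma \ref{collapse}. For (ii), remove the lids from the vertex and tilt the resulting annulus so that it joins the two walls into one. The new wall is straight because the three upper balls alternated. For (iii), remove the lids from the leaf. If $j=0$, it is now a lid itself and has left $\Gamma$. Otherwise apply Lemma \ref{turn} and then Lemma \ref{collapse}. $\square$

\heading{Inequalities}

Call an edge of $\Gamma$ \textbf{central} if it splits the four punctures two and two. Let $w_i$ be the number of folded central edges with outer ball $B_i$, and put $w=w_1-w_2$.

\begin{prop}\label{main}
If $(K,C)$ is terraced, $K$ has $m$ maxima, and $w\geq-1$, then $\beta(K_1)\leq m+1$.
\end{prop}

Proof: Let $N$ be the number of vertices of $\Gamma$. Tie $N$ small trefoils into each of the four arcs of $K-C$, each trefoil adding one maximum and one minimum. Call the new tangles $T_1^+$ and $T_2^+$. Then
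\begin{equation}\label{total}
c(T_1^+)+c(T_2^+)=2m+8N.
\end{equation}
Every arc now has at least $2N$ critical points. We can make fewer than $N$ reductions in all, and each takes at most one critical point from any arc. Hence the requirement in (iii) will always be met.

Apply (i), (ii), and (iii) with $j\leq1$ for as long as possible. These reductions preserve (\ref{total}). They also preserve $w$. Indeed, (i) removes a straight edge and (iii) removes a noncentral edge, while the two edges removed by (ii) have opposite outer balls and are both central or both noncentral.

When we stop, every edge is folded and every leaf has at least two punctures. So $\Gamma$ is a single vertex or a path with two punctures at each end. At an interior vertex of the path, both edges ascend or both descend, so they have the same outer ball. Thus $\Gamma$ has $|w|$ edges, all with outer ball $B_1$ if $w>0$, and with outer ball $B_2$ if $w<0$.

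Any link $L$ formed by closing $T_2^+$ with two disjoint arcs in $C$ has $2N$ trefoil summands. By (\ref{schubert}),
$$c(L)\geq2\beta(L)\geq 4N+2.$$

Suppose $w\geq0$. Choose each closing arc inside a terrace. The strands of $T_2^+$ leave a given terrace on the same side, so after a small perturbation each closing arc contributes one critical point. Hence $c(T_2^+)\geq4N$, and (\ref{total}) gives $c(T_1^+)\leq2m+4N$. Now apply (iii) $w$ times, working from one end of the path. Each time $j=2$ and the outer ball is $B_1$, so $c(T_1^+)$ does not change.

Suppose $w=-1$. Then $T_2^+$ leaves the higher vertex upward and the lower vertex downward. Choose both closing arcs to climb the wall from one vertex to the other. After a small perturbation they contribute no critical points. Hence $c(T_2^+)\geq4N+2$ and $c(T_1^+)\leq2m+4N-2$. One application of (iii) now raises $c(T_1^+)$ by two.

In both cases we reach a single vertex with $c(T_1^+)\leq2m+4N$. Remove its lids, so that $C$ is a level sphere. A trivial two-string tangle, however it is glued to $B_1$, can be drawn on the other side of $C$ as a braid followed by two extrema. Replacing $T_2^+$ by the appropriate such tangle gives the sum of $K_1$ and $2N$ trefoils, with at most $2m+4N+2$ critical points. By (\ref{schubert}),
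$$2(\beta(K_1)+2N)\leq2m+4N+2,$$
so $\beta(K_1)\leq m+1$. $\square$

\begin{thmA}
The inequality $\beta(K)\geq\beta(K_i)-1$ holds for at least one $i$, and it holds whenever $K_i$ is distinguished.
\end{thmA}

Proof: Take a terraced position in which $K$ has $\beta(K)$ maxima. Exchanging $B_1$ and $B_2$ changes the sign of $w$, so Proposition \ref{main} applies to at least one factor.

Now suppose that $K_1$ is distinguished, and flatten a position as in Definition \ref{dist}. The vertices of $\Gamma$ are pairs of pants and once-punctured annuli. Since the saddles are c-essential, the central edges at a pair of pants are the two walls parallel to $s_1$ and $s_2$. These leave the terrace in the same direction, and nestedness says that $B_2$ lies between them. So whenever such an edge is folded, its outer ball is $B_1$. A central edge meeting no pair of pants joins two punctured annuli. It is then the only central edge, since every other wall cuts off at most one puncture. Hence $w_2\leq1$, and Proposition \ref{main} applies to $K_1$. $\square$

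\vspace{.3cm}

\textbf{Remark.} For completeness, we derive (\ref{schubert}) for arbitrary links from Lemma \ref{reduce}. Let $C$ be the twice-punctured summing sphere of $L=L_1\#L_2$. Among terraced positions with $c(L)=2\beta(L)$, choose one in which $\Gamma$ has fewest vertices, and suppose $\Gamma$ has an edge. Reductions (i), (ii), and (iii) with $j=0$ are unavailable. So $\Gamma$ is a path with a puncture at each end, and its edges are all folded with the same outer ball, say $B_1$. By symmetry, suppose the first edge descends from the first vertex $F$.

Collapse each component of each level set of $h|_{B_1}$ to a point. The resulting graph is a tree, because $B_1$ is simply connected. Join the punctures by an arc in $C$ that is level on terraces and monotone on walls. Its image in the tree never backtracks: at each interior vertex of $\Gamma$ the two walls have $B_2$ between them, so they meet different components of the nearby level sets of $B_1$. The image of the arc of $L\cap B_1$ must therefore contain this path, and so that arc goes lower than $F$. Since it leaves $F$ upward, it has a maximum. Now (iii) applies with $j=1$, contradicting minimality.

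Thus $\Gamma$ is a single vertex, and $C$ can be made level. Closing each side with one extremum gives $2\beta(L_1)+2\beta(L_2)\leq2\beta(L)+2$. The reverse inequality follows by stacking $L_1$ above $L_2$.

\heading{Examples}

\textbf{Example 1}

As observed in \cite{B1}, the inequality can fail for one of the factors. A crossing change at the clasp unknots a Whitehead double, so the unknot is a generalized Conway product having that double as a factor. These doubles have arbitrarily high bridge number \cite{Sb}.

\vspace{.3cm}

\textbf{Example 2}

For $n\geq3$, let $K$ be the pretzel link $P(3,\dots,3)$ with $n$ columns. In its usual picture the columns are vertical, each has three half twists, and they are joined by $n$ arcs at the top and $n$ at the bottom. This position has $n$ maxima.

The value $\beta(K)=n$ is a case of \cite{BZ}, and it is easy to check directly. Three half twists return any pair of Fox $3$-colors to itself, so every coloring of the $n$ top arcs extends to $K$. A link with $b$ maxima has at most $3^b$ colorings, since the colors at the maxima determine the rest. Hence $\beta(K)=n$.

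Let $B_1$ be a strictly convex ball containing all of $K$ except the middle portions of the two long arcs that join the first column to the last. Then $C=\partial B_1$ is a Conway sphere and $T_2$ is a trivial tangle. Let $K_2$ be any closure of $T_2$ by a trivial tangle. Form $K_1$ from $T_1$ by joining its two left endpoints and joining its two right endpoints. Then $K=K_1\ast_cK_2$, and $K_1$ is distinguished because $C$ has no saddles. The knot $K_1$ is a connected sum of $n$ trefoils, so (\ref{schubert}) gives $\beta(K_1)=n+1$. Therefore
$$\beta(K_1\ast_cK_2)=n=\beta(K_1)-1$$
for every $n\geq3$. This proves the last assertion of the Main Theorem.

\end{document}
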